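\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\HN}[1]{\|#1\|_{H^{-1}}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sech}{sech}

\title[An elementary construction of $H^{-1}$ solutions to KdV]{An elementary construction of $H^{-1}$ solutions to the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buckmaster and Koch that the Korteweg--de Vries equation on the line has a global weak solution, bounded in $H^{-1}$ uniformly in time, for every initial datum in $H^{-1}$. We also recover their a priori estimate. The construction passes through the Gardner equation and consists of two contractions, one local energy identity and a compactness argument. It uses no spectral theory and no earlier existence theorem, not even for smooth data.
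\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns real-valued solutions of the \emph{Korteweg--de Vries} (KdV) problem
\begin{equation}\label{KdV}
\left\{\begin{array}{l}
u_t+u_{xxx}=3(u^2)_x,\\
u(0,\cdot)=u_0,
\end{array}\right.
\end{equation}
on $\Omega:=(0,\infty)\times\RR$, with $u_0\in H^{-1}(\RR)$.\footnote{We use $\HN{f}^2=\int(1+\xi^2)^{-1}|\hat f|^2\,d\xi$, with the unitary Fourier transform. The norm and inner product of $L^2(\RR)$ are written $\norm{\cdot}$ and $\ip{\cdot,\cdot}$, and $C_\omega$ stands for weak continuity.}

We first recall what is known about well-posedness. Data in $H^\infty=\bigcap_kH^k$ have unique solutions which lie in $C^1([0,\infty);H^k)$ for all $k$ \cite{BS}. For $s\ge-\frac34$ and any $T$, the solution map extends continuously to a map $H^s\to C([0,T];H^s)$ \cite{CKSTT,Guo,Kis}. By an \emph{$H^s$ solution} we mean a trajectory of this flow; for $s\ge0$ this covers every distributional solution in $C([0,\infty);H^s)$ \cite{Zhou}. There is no continuous extension for $s<-1$ \cite{Mol}. At $s=-1$, weak solutions were constructed by Buckmaster and Koch \cite{BK}, and well-posedness was later proved by Killip and Vi\c{s}an \cite{KV}.

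We shall prove the following two statements. They are Theorems 1 and 4 of \cite{BK}, with explicit constants.

\begin{thm}[A priori estimate]\label{apriori}
Let $s\ge-\frac34$. Every $H^s$ solution of \eqref{KdV} obeys
\begin{equation}\label{bound}
\HN{u(t)}\le 3\HN{u_0}+24\HN{u_0}^3\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{thm}[Global weak solutions]\label{main}
Given $u_0\in H^{-1}$, there is a $u$ with $u(0)=u_0$ and
\begin{gather}
u\in C_\omega([0,\infty);H^{-1}),\label{p1}\\
u\in L^2([0,T]\times[-R,R])\quad\text{for all }R,T<\infty,\label{p2}\\
\HN{u(t)-u_0}\to0\quad\text{as }t\downarrow0,\label{p3}
\end{gather}
which solves KdV in the sense of distributions on $\Omega$ and obeys \eqref{bound}.
\end{thm}

Our main object is Theorem \ref{main}. Its proof depends neither on Theorem \ref{apriori} nor on the results just quoted.

For a parameter $\kappa\ge1$, the \emph{Gardner map} \cite{MGK}
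\[
G(w):=w_x+\kappa w+w^2
\]
takes smooth solutions of the \emph{Gardner equation}
\begin{equation}\label{Gardner}
Dw=(2w^3+3\kappa w^2)_x,\qquad D:=\partial_t+\partial_x^3,
\end{equation}
to solutions of KdV. Indeed, such solutions obey the local conservation law
\begin{equation}\label{law}
D(w^2)=(3w_x^2+3w^4+4\kappa w^3)_x,
\end{equation}
and KdV for $G(w)$ is obtained by applying $\partial_x+\kappa$ to \eqref{Gardner} and adding \eqref{law}. The same law conserves $\norm{w}$, and when tested against an increasing weight it bounds $w_x$ in $L^2_\loc$. These are the three facts that Theorem \ref{main} requires. We derive all of them from one identity for the \emph{linear} operator $D$ (Lemma \ref{energy}). The identity needs only $w_x\in L^2_\loc$ in the way of derivatives. It therefore applies both to the final weak solution and to rough approximate solutions, which we obtain by a contraction in $L^2$.

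Let us compare this with earlier proofs. Buckmaster and Koch invert the Miura map near a kink of the modified KdV equation. Their uniform bound then rests on the stability of the kink, which they prove by modulation, a virial identity and a Lieb--Thirring inequality. This also yields their theorems on the stability of solitons, which we do not treat. Other proofs of Theorem \ref{apriori}, through the perturbation determinant or the transmission coefficient, are due to Rybkin \cite{Ryb}, Killip, Vi\c{s}an and Zhang \cite{KVZ}, and Koch and Tataru \cite{KT}. An $H^{-1}$ bound alone, however, gives no meaning to $u^2$. The proof of Theorem \ref{main} in \cite{KV} uses smooth solutions, the diagonal Green's function, commuting flows, and a further argument for strong convergence in $L^2_\loc$.

The closest work is that of Klaus, Koch and Liu \cite{KKL}. They use $G$ as a change of variables between $L^2$ and $H^{-1}$, identify $\norm{w}^2$ as the conserved $H^{-1}$ energy, and prove smoothing estimates for weak solutions of the Gardner hierarchy. We take the change of variables from them, and our proof of Theorem \ref{apriori} is an elementary form of this idea. Like Killip and Vi\c{s}an, they construct solutions by means of commuting flows, and they prove much more than existence.

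The remaining ideas are also classical. Local smoothing and its use in constructing $L^2$ solutions are due to Kato \cite{Kato} and to Kruzhkov and Faminskii \cite{KF}. Viscosity (see \cite{Temam,KF}) and truncation of the nonlinearity are standard devices. Tsutsumi \cite{Tsu} showed that the Miura map carries weak solutions to weak solutions, and Kappeler, Perry, Shubin and Topalov \cite{KPST} used this to solve \eqref{KdV} for data in the Miura image of $L^2$. Our contribution is to arrange these ideas around Lemma \ref{energy} so that the proof of Theorem \ref{main} needs no Schr\"odinger operator, kink or commuting flow. It also dispenses with the global theory of regular solutions, on which both \cite{BK} and \cite{KV} rely, and with any approximation of the initial data.

\section{Inverting the Gardner map}

The operator $K:=(\partial_x+\kappa)^{-1}$ has symbol $(i\xi+\kappa)^{-1}$ and convolution kernel $e^{-\kappa x}\mathbf 1_{x>0}$. Plancherel's theorem and Young's inequality give
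\begin{equation}\label{K}
\norm{Kf}\le\HN{f}\le\kappa\norm{Kf},\qquad
\norm{K(vw)}\le(2\kappa)^{-1/2}\norm{v}\,\norm{w}.
\end{equation}
Since $KG(w)=w+K(w^2)$, the map $G$ is a continuous quadratic polynomial from $L^2$ to $H^{-1}$. Part (ii) of the next lemma is needed only for Theorem \ref{apriori}.

\begin{lem}\label{inverse}
Let $A:=\HN{u_0}$, $\kappa:=1+8A^2$ and $B:=\{w\in L^2:\norm{w}\le2A\}$.
\begin{enumerate}
\item[(i)] We have $u_0\in G(B)$, and $\HN{G(w)}\le3A+24A^3$ for all $w\in B$.
\item[(ii)] The set $G(B)$ is closed in $H^{-1}$, and $G'(w)=\partial_x+\kappa+2w$ is an isomorphism from $L^2$ to $H^{-1}$ for all $w\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta:=4A(2\kappa)^{-1/2}<1$. By \eqref{K}, for $v,w\in B$,
\[
\norm{K(w^2)}\le\theta A,\qquad \norm{K(v^2)-K(w^2)}\le\theta\norm{v-w}.
\]
Thus $w\mapsto Ku_0-K(w^2)$ is a contraction of $B$, and its fixed point satisfies $G(w)=u_0$. Moreover $\HN{G(w)}\le\kappa\norm{w+K(w^2)}\le3\kappa A$ on $B$. This proves (i).

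The set $G(B)$ is closed because $\HN{G(v)-G(w)}\ge(1-\theta)\norm{v-w}$ on $B$. Finally, $KG'(w)$ differs from the identity by an operator of norm at most $\theta$.
\end{proof}

\begin{rem}
With $\lambda=\kappa/2$ and $r=\lambda+w$, the equation $G(w)=u_0$ reads $r_x+r^2=u_0+\lambda^2$. The same Riccati equation is solved in \cite{BK}, but with $r\in\lambda\tanh(\lambda x)+L^2$. The constant background is easier to handle because it has no position to track and the $L^2$ distance to it is conserved.
\end{rem}

\section{The Gardner equation with initial data in $L^2$}

We begin with the linear identity.

\begin{lem}\label{energy}
Suppose that $w,w_x,h\in L^2_\loc(\Omega)$ and $Dw=h_x$. Then
\begin{equation}\label{identity}
D(w^2)=(3w_x^2+2wh)_x-2w_xh
\end{equation}
in the sense of distributions, and $w$ has a representative in $C((0,\infty);L^2_\loc(\RR))$.
\end{lem}

\begin{proof}
For smooth functions \eqref{identity} is the Leibniz rule $D(w^2)=2wDw+6w_xw_{xx}$. It therefore holds for the space-time mollifications $w^\delta,h^\delta$, which satisfy the same linear equation. As $\delta\to0$, the functions $w^\delta,w^\delta_x,h^\delta$ converge in $L^2_\loc$. Their products converge in $L^1_\loc$, and \eqref{identity} follows.

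Next let $0\le\chi\in C_0^\infty(\RR)$ and $m(t):=\int\chi\,(w^\delta-w^{\delta'})^2\,dx$. On any compact interval $J\subset(0,\infty)$ we have $m\to0$ in $L^1(J)$ as $\delta,\delta'\to0$. By \eqref{identity} for $w^\delta-w^{\delta'}$, also $m'\to0$ in $L^1(J)$. Hence $m\to0$ uniformly on $J$, so that $w^\delta$ converges in $C(J;L^2_\loc)$.
\end{proof}

We now add viscosity to \eqref{Gardner} and truncate its nonlinearity. For $n=1,2,\dots,\infty$ set
\[
a_n(r):=\min\{6r^2+6\kappa r,\,n\},\quad
F_n(r):=\int_0^ra_n(\rho)\,d\rho,\quad
P_n(r):=\int_0^r2\rho\,a_n(\rho)\,d\rho.
\]
Since $|a_n|\le|a_\infty|$ and $a_n\ge-\frac32\kappa^2$, we have
\begin{equation}\label{FP}
|F_n(r)|\le2|r|^3+3\kappa r^2,\qquad P_n(r)\ge-\tfrac32\kappa^2r^2.
\end{equation}
Consider the equation
\begin{equation}\label{approx}
Dw=\big(\tfrac1nw_x+F_n(w)\big)_x,
\end{equation}
and let $w$ be a solution with $w,w_x,F_n(w)\in L^2_\loc(\Omega)$. For almost every $t$ we have $w(t)\in H^1_\loc$, and the chain rule gives $2(wF_n(w))_x-2w_xF_n(w)=P_n(w)_x$. Thus \eqref{identity} becomes
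\begin{equation}\label{lawn}
D(w^2)=\big(3w_x^2+P_n(w)\big)_x+\tfrac1n(w^2)_{xx}-\tfrac2nw_x^2.
\end{equation}
For $n=\infty$, equations \eqref{approx} and \eqref{lawn} are \eqref{Gardner} and \eqref{law}.

\begin{lem}\label{viscous}
For $w_0\in L^2$ and $n<\infty$, equation \eqref{approx} has a solution $w\in C([0,\infty);L^2)$ with $w(0)=w_0$ such that, for all $T>0$,
\begin{equation}\label{uniform}
\norm{w(T)}\le\norm{w_0},\qquad
\int_0^T\!\!\int\sech^2(x)\,w_x^2\,dx\,dt\le(1+2\kappa^2T)\norm{w_0}^2.
\end{equation}
\end{lem}

\begin{proof}
Given $g\in L^2((0,T)\times\RR)$, we solve $Dw=(\frac1nw_x+g)_x$, $w(0)=w_0$, by the Fourier transform in $x$. The resulting ordinary differential equation $\hat w_t=(i\xi^3-\frac1n\xi^2)\hat w+i\xi\hat g$ implies
\[
\partial_t|\hat w|^2+\tfrac1n\xi^2|\hat w|^2\le n|\hat g|^2.
\]
Hence $w\in C([0,T];L^2)$ by dominated convergence, and
\[
\norm{w(t)}^2+\frac1n\int_0^t\norm{w_x}^2\,dt'\le\norm{w_0}^2+n\int_0^t\norm{g}^2\,dt'.
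\]
The function $F_n$ vanishes at $0$ and has Lipschitz constant $L:=\sup|a_n|<\infty$. Taking $g=F_n(v)$ and applying the last estimate to differences, we see that $v\mapsto w$ is a contraction of $C([0,T];L^2)$ if $nL^2T<1$. This condition does not involve $w_0$. Iteration therefore gives a global solution of \eqref{approx}, with $w_x\in L^2((0,T)\times\RR)$ for every $T$.

The functions $w^2$, $w_x^2$ and $P_n(w)$ are integrable on $(0,T)\times\RR$, since $|P_n(r)|\le Lr^2$. So we may test \eqref{lawn} against any smooth $\phi(x)\ge0$ which is bounded together with its derivatives. Using \eqref{FP} and dropping the last term of \eqref{lawn}, we obtain
\[
\frac{d}{dt}\int\phi\,w^2\,dx+3\int\phi'w_x^2\,dx
\le\int\big(\phi'''+\tfrac1n\phi''+\tfrac32\kappa^2\phi'\big)w^2\,dx
\]
whenever $\phi'\ge0$. The choice $\phi=1$ gives the first bound in \eqref{uniform}. The second follows from the choice $\phi=1+\tanh x$, for which the bracket on the right is at most $2+\frac32\kappa^2$.
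\end{proof}

It remains to let $n\to\infty$. In what follows $Q=[0,T]\times I$, with $I=[-R,R]$, denotes an arbitrary rectangle as in \eqref{p2}.

\begin{prop}\label{weakGardner}
For $w_0\in L^2$, equation \eqref{Gardner} has a distributional solution $w\in C_\omega([0,\infty);L^2)$ such that $w(0)=w_0$, $\norm{w(t)}\le\norm{w_0}$ for all $t\ge0$, and $w_x\in L^2(Q)$, $w\in L^6(Q)$ for all $Q$.
\end{prop}

\begin{proof}
Let $w_n$ be the solutions of Lemma \ref{viscous}. The inequality $\norm{f}_{L^\infty(I)}^2\le C_I\norm{f}_{L^2(I)}\norm{f}_{H^1(I)}$ gives
\[
\int_If^6\,dx\le C_I^2\norm{f}_{L^2(I)}^4\norm{f}_{H^1(I)}^2.
\]
So $w_n$ is bounded in $L^6(Q)$ by \eqref{uniform}, and $F_n(w_n)$ is bounded in $L^2(Q)$ by \eqref{FP}. For $\psi\in C_0^\infty(\RR)$ it follows that
\[
\frac{d}{dt}\ip{w_n,\psi}=\ip{w_n,\psi'''+\tfrac1n\psi''}-\ip{F_n(w_n),\psi'}
\]
is bounded in $L^2(0,T)$. We apply the Arzel\`a--Ascoli theorem for a countable set of $\psi$ which is dense in $L^2$. Along a diagonal subsequence, $w_n(t)$ then converges weakly in $L^2$ to some $w(t)$, locally uniformly in $t\ge0$. The limit is weakly continuous, has $w(0)=w_0$, and inherits the stated bounds.

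To pass to the limit in the equation, divide $I$ into intervals $I_j$ of equal length $\delta$. Poincar\'e's inequality on each of them gives
\[
\int_If^2\,dx\le\frac1\delta\sum_j\Big(\int_{I_j}f\,dx\Big)^2+\delta^2\int_If_x^2\,dx.
\]
Take $f=w_n(t)-w(t)$ and integrate over $[0,T]$. The first term on the right tends to zero by dominated convergence, and the second is $O(\delta^2)$ uniformly in $n$. Thus $w_n\to w$ in $L^2(Q)$, and almost everywhere along a further subsequence. On any bounded set $F_n=F_\infty$ for large $n$, so $F_n(w_n)\to F_\infty(w)$ almost everywhere. This sequence is bounded in $L^2(Q)$ and hence converges in $L^1(Q)$. Therefore \eqref{approx} yields \eqref{Gardner} in the limit.
\end{proof}

\section{Weak solutions of the Korteweg--de Vries equation with initial data in $H^{-1}$}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa$ and $B$ as in Lemma \ref{inverse}, and $w_0\in B$ with $G(w_0)=u_0$. Let $w$ be given by Proposition \ref{weakGardner} and define
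\[
u(t):=G(w(t))\qquad\text{for every }t\ge0.
\]
Since $w(t)\in B$, Lemma \ref{inverse}(i) gives \eqref{bound}. Since $w_x\in L^2(Q)$ and $w\in L^6(Q)$, we have \eqref{p2}.

For the same reason $w$, $w_x$ and $F_\infty(w)$ belong to $L^2_\loc(\Omega)$, so that \eqref{lawn} holds with $n=\infty$. That is, $w$ satisfies \eqref{law} as well as \eqref{Gardner}. Write $u=w_x+p$ with $p:=\kappa w+w^2$. Equation \eqref{Gardner} says that $Dw=6pw_x$, while $\kappa$ times \eqref{Gardner} plus \eqref{law} is
\[
Dp=(3w_x^2+3w^4+6\kappa w^3+3\kappa^2w^2)_x=3(w_x^2+p^2)_x.
\]
Consequently
\[
Du=(Dw)_x+Dp=3(2pw_x+w_x^2+p^2)_x=3(u^2)_x,
\]
which is the KdV equation.

We turn to continuity in time. From $\norm{w(t)}\le\norm{w_0}$ and weak continuity we get
\[
\norm{w(t)-w_0}^2\le2\ip{w_0-w(t),w_0}\to0\qquad\text{as }t\downarrow0,
\]
and \eqref{p3} follows because $G:L^2\to H^{-1}$ is continuous. Being weakly continuous, $w$ agrees at every $t>0$ with the representative in $C((0,\infty);L^2_\loc)$ provided by Lemma \ref{energy}. Hence, for $\psi\in C_0^\infty(\RR)$, the pairing of $u(t)$ with $\psi$, namely
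\[
\int\big(-w\psi'+\kappa w\psi+w^2\psi\big)\,dx,
\]
is continuous on $[0,\infty)$. Together with \eqref{bound} and the density of $C_0^\infty$ in $H^1$, this proves \eqref{p1}.
\end{proof}

\section{A priori bounds}

\begin{proof}[Proof of Theorem \ref{apriori}]
An $H^s$ solution is a limit in $C([0,T];H^{-1})$ of solutions with data in $H^\infty$, so we may assume that $u\in C^1([0,\infty);H^k)$ for all $k$. Take $\kappa$ and $B$ as in Lemma \ref{inverse}. By that lemma the set
\[
S:=\{t\ge0:u(t)\in G(B)\}
\]
is closed and contains $0$, and \eqref{bound} holds on $S$. It suffices to show that $S$ is open in $[0,\infty)$.

Let $t_0\in S$. By Lemma \ref{inverse}(ii) and the inverse function theorem, for $t$ near $t_0$ we have $u(t)=G(w(t))$, where $w$ is a $C^1$ curve in $L^2$, $w(t_0)\in B$, and $G'(w(t))$ is invertible. Since $K$ maps $L^1$ and $L^2$ into $L^\infty$, the function $w(t)=Ku(t)-K(w(t)^2)$ is bounded. The relation $w_x=u-\kappa w-w^2$ then gives $w(t)\in H^1$, and by induction $w(t)\in H^\infty$. With $p=\kappa w+w^2$ as before, differentiation of $u=w_x+p$ yields
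\begin{gather*}
u_t=G'(w)w_t,\qquad u_{xxx}=G'(w)w_{xxx}+6w_xw_{xx},\\
uu_x=G'(w)(pw_x)+w_xw_{xx}.
\end{gather*}
Thus \eqref{KdV} reads $G'(w)(w_t+w_{xxx}-6pw_x)=0$. As $G'(w)$ is injective on $L^2$, we conclude that
\[
\frac{d}{dt}\norm{w}^2=2\int w\,(6pw_x-w_{xxx})\,dx=0.
\]
Hence $w(t)\in B$ for $t$ near $t_0$, and $S$ is open.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{BK} T. Buckmaster and H. Koch, \emph{The Korteweg--de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 1071--1098; arXiv:1112.4657.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

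\bibitem{Guo} Z. Guo, \emph{Global well-posedness of Korteweg--de Vries equation in $H^{-3/4}(\mathbb R)$}, J. Math. Pures Appl. \textbf{91} (2009), 583--597.

\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin and P. Topalov, \emph{The Miura map on the line}, Int. Math. Res. Not. (2005), no.~50, 3091--3133.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud., vol.~8, Academic Press, 1983, 93--128.

\bibitem{KV} R. Killip and M. Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. \textbf{190} (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. \textbf{28} (2018), 1062--1090.

\bibitem{Kis} N. Kishimoto, \emph{Well-posedness of the Cauchy problem for the Korteweg--de Vries equation at the critical regularity}, Differential Integral Equations \textbf{22} (2009), 447--464.

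\bibitem{KKL} F. Klaus, H. Koch and B. Liu, \emph{Well-posedness for the KdV hierarchy}, arXiv:2309.12773.

\bibitem{KT} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. \textbf{167} (2018), 3207--3313.

\bibitem{KF} S.~N. Kruzhkov and A.~V. Faminskii, \emph{Generalized solutions of the Cauchy problem for the Korteweg--de Vries equation}, Math. USSR-Sb. \textbf{48} (1984), 391--421.

\bibitem{MGK} R.~M. Miura, C.~S. Gardner and M.~D. Kruskal, \emph{Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion}, J. Math. Phys. \textbf{9} (1968), 1204--1209.

\bibitem{Mol} L. Molinet, \emph{A note on ill posedness for the KdV equation}, Differential Integral Equations \textbf{24} (2011), 759--765.

\bibitem{Ryb} A. Rybkin, \emph{Regularized perturbation determinants and KdV conservation laws for irregular initial profiles}, Topics in Operator Theory, Vol.~2, Oper. Theory Adv. Appl., vol.~203, Birkh\"auser, 2010, 427--444.

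\bibitem{Temam} R. Temam, \emph{Sur un probl\`eme non lin\'eaire}, J. Math. Pures Appl. \textbf{48} (1969), 159--172.

\bibitem{Tsu} Y. Tsutsumi, \emph{The Cauchy problem for the Korteweg--de Vries equation with measures as initial data}, SIAM J. Math. Anal. \textbf{20} (1989), 582--588.

\bibitem{Zhou} Y. Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Int. Math. Res. Not. (1997), no.~6, 271--283.

\end{thebibliography}

\end{document}
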